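\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rb}{\bar\rho}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{#1:\quad}}

\title{Learning the Average of Multiple Quantum States\\ with One Copy of Each}
\author{Claude}
\date{Autonomous unpublished manuscript}

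\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of quantum tomography when every copy may come from a different source. Given one copy of each of the $d$-dimensional states $\rho_1,\ldots,\rho_s$, or one use of each of $s$ channels, we solve the following problems with error $\epsilon$ and failure probability $\delta$. (1) State Tomography: if the average state has rank at most $r$, then $s=\Theta((rd+\log(1/\delta))/\epsilon^2)$ sources are necessary and sufficient to learn it in trace distance. This settles an open problem of De Palma, Fanizza, Mowry, and O'Donnell; the previous bound was $\widetilde O(r^2d/\epsilon^2)$. (2) Channel Tomography: $O((d^4+d\log(1/\delta))/\epsilon^2)$ sources suffice to learn the average channel in diamond norm. This is optimal for constant $\delta$; the previous bound was $\widetilde O(d^6/\epsilon^2)$. Both results follow from a Maclaurin inequality for tensor products: a random choice of $m\le s/2$ distinct sources is dominated, as an operator, by $e^{4r}$ times the $m$-th tensor power of the average. We also obtain optimal bounds for two classes of entangled sources.
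\end{abstract}

\section{Introduction}\label{sec:intro}

Tomography is the task of turning copies of an unknown quantum state into a classical description of it. Its sample complexity is well understood when the copies are identical: a $d$-dimensional state can be learned to trace distance $\epsilon$ from $\Theta(d^2/\epsilon^2)$ copies \cite{HHJWY17,OW16}. In an experiment, however, it may be impossible to prepare the same state twice. A device drifts while it is being characterized, and a network may collect one system from each of many emitters. The natural object to learn in such cases is the average state, which determines the mean value of every observable over the whole run.

In this work, we study the following problem. There are $s$ sources with unknown states $\rho_1,\ldots,\rho_s$. We receive \emph{exactly one} copy from each, that is, the state $\rho_1\otimes\cdots\otimes\rho_s$, and we wish to learn
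\[
\rb=\frac1s\sum_{t=1}^s\rho_t .
\]
Nothing is assumed about how the sources are related. De Palma, Fanizza, Mowry, and O'Donnell \cite{DFMO25} showed that \emph{testing} whether $\rb$ equals a given state costs no more here than with a single source. They observed that $O(d^3/\epsilon^2)$ sources suffice for \emph{learning} $\rb$, and they called the sample complexity of learning ``completely open''. The difficulty they identified is that their testers measure sums of two-body observables, while the optimal tomography algorithms act on all the copies at once.

We show that learning the average also costs no more than in the single source case, up to a constant factor. This holds simultaneously in the dimension, the rank, the accuracy, and the confidence. The same method learns the average of multiple quantum channels.

Our starting point is the work of Aliakbarpour and Silwal \cite{AS20} on testing multiple classical distributions. They leave the single source collision tester unchanged, write its moments as symmetric sums over \emph{distinct} sources, and control those sums by Maclaurin's inequality. We apply this idea to an entire algorithm rather than to two moments of one statistic. If an algorithm is run on randomly chosen distinct sources, its input is an elementary symmetric polynomial in $\rho_1,\ldots,\rho_s$, with the tensor product as multiplication. We prove a Maclaurin inequality for this polynomial, by showing that entanglement is of little help in avoiding collisions. Section~\ref{sec:contributions} describes the results in full.

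\subsection{Necessity of a new reduction}
Choosing sources uniformly \emph{with} replacement would give i.i.d.\ copies of $\rb$. But after about $\sqrt s$ choices a source is chosen again, and its state cannot be cloned. Thus this simulation turns an algorithm that uses $m$ copies into one that uses about $m^2$ sources. Choosing $m=s/2$ sources \emph{without} replacement is efficient, but the resulting state can be nearly orthogonal to every mixture of i.i.d.\ states (see Section~\ref{sec:failure}). So a de Finetti theorem in trace distance is not available.

We therefore look for a multiplicative comparison. Sampling without replacement is sampling with replacement conditioned on an event, and this gives a comparison with the factor $e^{\Theta(m^2/s)}$. For $s=O(m)$ and small $\epsilon$ that factor is too large, since an algorithm with accuracy $\epsilon$ fails with probability at least $e^{-O(m\epsilon^2)}$. What we need is a factor that does not grow with $m$.

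\subsection{Comparison with other models}
The best previous bounds for our problem are due to Zambrano \cite{Zam26}. Using single-copy measurements, he learns an average state of rank $r$ from $\widetilde O(r^2d/\epsilon^2)$ sources, and an average channel from $\widetilde O(d^6/\epsilon^2)$ sources. Our algorithms use collective measurements. This is unavoidable, as single-copy measurements need $\Omega(d^3/\epsilon^2)$ copies even from one source \cite{CHLLS23}. The sources in \cite{Zam26} may also react to earlier measurement outcomes and may have memory. We measure only after all the systems have arrived, so there are no outcomes to react to. A source with classical memory is covered by conditioning on its randomness. We cover sources with quantum memory only under the conditions of Section~\ref{sec:entangled}.

Fawzi, Kueng, Markham, and Oufkir \cite{FKMO24} allow an arbitrary joint state, but their goal is to predict a held-out system conditioned on the measurement outcome. As explained in \cite{DFMO25}, their results do not decide whether $\rb$ can be learned from $O(d^2/\epsilon^2)$ sources.

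The classical version of our model was introduced by Garg, Pabbaraju, Shiragur, and Valiant \cite{GPSV25}. There, the empirical distribution learns the average optimally. On the other hand, uniformity testing with one sample per source needs $\Omega(d)$ sources rather than $O(\sqrt d)$. Hence no reduction can preserve the sample complexity of every task.

\subsection{Other related work}
For a single source of rank $r$, Pelecanos, Spilecki, Tang, and Wright \cite{PSTW25} gave a tomography algorithm that is optimal in all parameters, building on the random purification channel of \cite{TWZ25}. The matching lower bound in trace distance is in \cite{SSW25}. For a single channel, see \cite{MB25,CZY26,CGOYZ26}.

Operator upper bounds on permutation-invariant states are known as de Finetti reductions \cite{CKR09,LW17}. For $m$ systems, the standard ones lose a factor polynomial in $m$, of degree about $d^2$. They compare the state with a \emph{mixture} of tensor powers, as do the recent operator de Finetti theorems of \cite{YBD26}. Our inequality applies only to symmetrized product states, but it compares them with the single state $\rb^{\otimes m}$ and loses only $e^{O(r)}$.

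The closest classical result is due to Han and Niles-Weed \cite{HN24}. They use a Maclaurin-type inequality to bound the $\chi^2$-divergence between a randomly permuted product distribution and its i.i.d.\ counterpart, independently of the number of sources. Our bound is in the operator order, and the proof is different. Our main lemma extends, up to constants in a lower-order term, a bound on the condensation of hard-core bosons into a single mode \cite{Tot90,TVS17}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and describes our results. Section~\ref{sec:maclaurin} proves the Maclaurin inequality. We apply it to states in Section~\ref{sec:state} and to channels in Section~\ref{sec:channel}. Section~\ref{sec:entangled} treats entangled sources, and Section~\ref{sec:failure} shows that the exponent in our inequality is tight.

\section{Preliminaries}\label{sec:prelim}

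\subsection{Notation and Definitions}
Let $[s]=\{1,\ldots,s\}$, let $(s)_m=s(s-1)\cdots(s-m+1)$, and let $x_+=\max(x,0)$. We write $X\preceq Y$ if $Y-X$ is positive semidefinite. The operator, trace, and Frobenius norms are $\|X\|$, $\|X\|_1$, and $\|X\|_F$. The sum of the $\ell$ largest singular values is the Ky Fan norm $\|X\|_{(\ell)}$. On a tensor product, $X^{(i)}$ denotes $X$ acting on register $i$.

The trace distance between two states is $\frac12\|\rho-\sigma\|_1$, and their fidelity is $\mathrm F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. They satisfy $\frac12\|\rho-\sigma\|_1\le\sqrt{1-\mathrm F(\rho,\sigma)}$. The Choi matrix of a map $\Phi$ with input dimension $d_1$ is $J(\Phi)=(\Phi\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)$, where $|\Omega\rangle=d_1^{-1/2}\sum_i|ii\rangle$. If $\Phi$ is a channel, then $J(\Phi)$ is a state, and its rank is the Kraus rank of $\Phi$. The diamond norm is $\|\cdot\|_\diamond$.

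A \emph{Gaussian matrix} has independent standard complex normal entries. For an $a\times b$ Gaussian matrix $G$ and $u\ge0$,
\begin{equation}\label{eq:gauss}
\Pr\left[\|G\|>\sqrt{2a}+\sqrt{2b}+u\right]\le e^{-u^2}.
\end{equation}
This follows from the bound $\sqrt a+\sqrt b$ on the expected norm of a real Gaussian matrix, together with Gaussian concentration \cite{DS01}.

Throughout, $\epsilon\in(0,1)$ and $\delta\in(0,1/3]$. Lower bounds refer to $d\ge2$ and to $\epsilon$ below an absolute constant.

\subsection{The Heterogeneity of the Sources}
The loss in our reduction is governed by how far each source rises above the average.

\begin{definition}[Heterogeneity]\label{def:h}
Let $\rho_1,\ldots,\rho_s$ be states with average $\rb$. Their heterogeneity is
\[
h=\frac1s\sum_{t=1}^s\min\{c:\rho_t\preceq c\,\rb\}.
\]
For $0\le m\le s$, their $m$-th symmetric mean is
\[
S_m=\frac1{(s)_m}\sum_{t_1,\ldots,t_m\ \mathrm{distinct}}\rho_{t_1}\otimes\cdots\otimes\rho_{t_m}.
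\]
\end{definition}

Thus $S_m$ is the state obtained by choosing $m$ distinct sources in a uniformly random order. Every $\rho_t$ is supported on the range of $\rb$. On that range, define
\begin{equation}\label{eq:B}
B_t=\frac1s\,\rb^{-1/2}\rho_t\,\rb^{-1/2}.
\end{equation}
Then $B_t\succeq0$, $\sum_tB_t=I$, and $h=\sum_t\|B_t\|$. Since $\|B_t\|\le\Tr B_t$, we always have
\begin{equation}\label{eq:hr}
1\le h\le\rank(\rb).
\end{equation}
Our learning results use only \eqref{eq:hr}, so they place \textbf{no} condition on the sources. Still, $h$ can be much smaller than the rank. For instance, it is at most the number of distinct states among the sources.

\subsection{Our Contributions}\label{sec:contributions}

\subsubsection{Maclaurin's inequality for multiple sources}
For nonnegative numbers, Maclaurin's inequality says that the $m$-th symmetric mean is at most the $m$-th power of the average. We prove that for states,
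\[
S_m\preceq e^{8hm/s}\,\rb^{\otimes m}\qquad\text{whenever } m\le s/2 .
\]
Consequently, \emph{any} single source algorithm can be run on twice as many arbitrary sources, and its failure probability grows by a factor of at most $e^{4h}$. This includes adaptive algorithms that query a channel. See Section~\ref{sec:maclaurin}.

\subsubsection{State tomography with multiple sources}
If $\rb$ has rank at most $r$, we learn it to infidelity $\epsilon^2$, and hence to trace distance $\epsilon$, from
\[
s=\Theta\left(\frac{rd+\log(1/\delta)}{\epsilon^2}\right)
\]
sources, in polynomial time. The average of drifting sources is often only approximately of low rank, so we also give guarantees without a rank assumption. We learn $\rb$ in operator norm from $\Theta((d+\log(1/\delta))/\epsilon^2)$ sources. With $\ell$ times as many sources, we find a rank-$\ell$ approximation whose error in trace norm is within $O(\epsilon)$ of the best possible. See Section~\ref{sec:state}.

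\subsubsection{Channel tomography with multiple sources}
Suppose that we may use each of $s$ channels from dimension $d_1$ to dimension $d_2$ once, and that their average has Kraus rank at most $r$. We learn the average in diamond norm with $s=O((rd_1d_2+d_1\log(1/\delta))/\epsilon^2)$. For constant $\delta$, this is optimal whenever $rd_2\ge2d_1$, which includes the case of unrestricted channels. See Section~\ref{sec:channel}.

\subsubsection{State tomography with entangled sources}
The authors of \cite{DFMO25} also ask, for their testers, what happens when the sources are correlated, and in particular when the input is a product state outside a small set of registers. We answer these questions for learning. If each register is correlated with at most $\Delta$ others, then the sample complexity at constant confidence is $\Theta((d^2+\Delta d)/\epsilon^2)$. If a $\gamma$ fraction of the registers is arbitrary and the rest are in a product state, then $O(d^2/\epsilon^2)$ sources give error $\epsilon+4\gamma$. See Section~\ref{sec:entangled}.

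\subsubsection{Failure of a lossless reduction}
Unlike the scalar inequality, ours cannot hold with constant one. The next theorem shows that its exponent has the right order.

\begin{theorem}\label{thm:failure}
Let $m\le s$ be multiples of $r$. There are states $\rho_1,\ldots,\rho_s$ on $\C^r$ such that $S_m\preceq c\,\rb^{\otimes m}$ implies $c\ge e^{(r-1)m/(2s)}$. If $r=s$, then $S_m$ is also at trace distance at least $1-e^{-m(m-1)/(2s)}$ from every mixture of tensor powers.
\end{theorem}

\section{Maclaurin's Inequality for Multiple Sources}\label{sec:maclaurin}

\begin{theorem}[Operator Maclaurin inequality]\label{thm:maclaurin}
Let $\rho_1,\ldots,\rho_s$ be states with average $\rb$ and heterogeneity $h$. For every $m\le s$,
\[
S_m\preceq\left(\prod_{j=1}^m\frac{s-j+4h}{s-j+1}\right)\rb^{\otimes m}.
\]
If $m\le s/2$, the product is at most $e^{8hm/s}\le e^{4h}$.
\end{theorem}

\begin{remark}
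For $m=s$, the product is at most $\prod_{i=1}^s(1+1/i)^{4h-1}=(s+1)^{4h-1}$. Thus the full symmetrization of a product state obeys a de Finetti reduction whose degree is linear in the dimension.
\end{remark}

\step{Overview of the proof} The matrices $B_t$ of \eqref{eq:B} form a measurement with $s$ outcomes, which we call labels. The theorem is equivalent to an upper bound on the probability that measuring $m$ registers produces no collision among the labels. If the registers are i.i.d., the scalar Maclaurin inequality bounds this probability by $(s)_m/s^m$. We need nearly the same bound for entangled registers. To get it, we embed each register in a larger space where the measurement is projective. We then show that a collision-free vector cannot lie in the original space: on average, each of its registers has weight about $m/s$ outside it. Removing one such register at a time recovers the product $\prod_j(1-j/s)$ of the birthday paradox.

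\begin{proof}[Proof of Theorem~\ref{thm:maclaurin}]
Let $\mathcal H$ be the range of $\rb$, and let $\mathcal K=\mathcal H\otimes\C^s$. Define an isometry $T:\mathcal H\to\mathcal K$ and orthogonal projectors on $\mathcal K$ by
\[
Tv=\sum_{t=1}^sB_t^{1/2}v\otimes|t\rangle,\qquad E_t=I\otimes|t\rangle\langle t|,\qquad P=TT^\dagger,\qquad Q=I-P.
\]
Then $T^\dagger E_tT=B_t$, and therefore $\|E_tPE_t\|=\|B_t\|$. The projector onto the collision-free vectors of $\mathcal K^{\otimes m}$ is
\[
\Pi_m=\sum_{t_1,\ldots,t_m\ \mathrm{distinct}}E_{t_1}\otimes\cdots\otimes E_{t_m}.
\]
Let $\lambda_m=\|\Pi_mP^{\otimes m}\|^2$, with $\lambda_0=1$. By \eqref{eq:B},
\begin{equation}\label{eq:reduce}
\frac{(s)_m}{s^m}\,(\rb^{-1/2})^{\otimes m}\,S_m\,(\rb^{-1/2})^{\otimes m}
=(T^\dagger)^{\otimes m}\,\Pi_m\,T^{\otimes m}\preceq\lambda_mI.
\end{equation}
We bound $\lambda_m$ with the following lemma, which is proved in Section~\ref{sec:leak}.

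\begin{lemma}\label{lem:leak}
Every unit vector $\phi$ in the range of $\Pi_m$ satisfies
\[
\sum_{i=1}^m\|Q^{(i)}\phi\|^2\ge\frac{(m-2h)_+^2}{s}\ge\frac{m(m-4h)}s.
\]
\end{lemma}

Let $m\ge1$. Choose unit vectors $\phi$ in the range of $\Pi_m$ and $\psi$ in the range of $P^{\otimes m}$ with $\ip\phi\psi=\sqrt{\lambda_m}$. By Lemma~\ref{lem:leak}, some register $i$ satisfies
\[
\|P^{(i)}\phi\|^2\le1-\frac{m-4h}{s}.
\]
Let $\Pi'$ denote $\Pi_{m-1}$ acting on the registers other than $i$. We have $\Pi'\phi=\phi$ and $P^{(i)}\psi=\psi$, and the projectors $\Pi'$ and $P^{(i)}$ commute. Moreover, $\|\Pi'\psi\|^2\le\lambda_{m-1}$, because $P$ fixes $\psi$ on each of the other registers. Hence
\[
\lambda_m=\left|\ip{P^{(i)}\phi}{\Pi'\psi}\right|^2\le\frac{s-m+4h}{s}\,\lambda_{m-1}.
\]
By induction, $\lambda_m\le s^{-m}\prod_{j=1}^m(s-j+4h)$, and \eqref{eq:reduce} gives the inequality. If $m\le s/2$, each factor in the theorem equals $1+(4h-1)/(s-j+1)$, which is at most $1+8h/s$.
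\end{proof}

\subsection{Proof of Lemma~\ref{lem:leak}}\label{sec:leak}
\begin{proof}
For each label $t$, define
\[
\mu_t=\sum_{i=1}^m\|E_t^{(i)}\phi\|^2,\qquad D_t=\sum_{i=1}^m\|(E_tQ)^{(i)}\phi\|^2,\qquad b_t=\|B_t\|.
\]
Then $\sum_t\mu_t=m$ and $\sum_tb_t=h$, and the quantity to be bounded is $\sum_tD_t$. We claim that
\begin{equation}\label{eq:onelabel}
D_t\ge(\mu_t-2b_t)_+^2 .
\end{equation}
Given this, the Cauchy--Schwarz inequality yields
\[
\sum_tD_t\ge\frac1s\Big(\sum_t(\mu_t-2b_t)_+\Big)^2\ge\frac{(m-2h)_+^2}s.
\]
The second inequality of the lemma follows by expanding the square if $m\ge2h$, and its right side is negative otherwise.

To prove \eqref{eq:onelabel}, fix $t$ and drop it from the notation. Let $\phi_i=E^{(i)}\phi$ for $i\in[m]$, and let $\phi_0=(I-E)^{\otimes m}\phi$. Since $\phi$ is collision-free, at most one register carries the label $t$. In $\phi_i$ this is register $i$, and in $\phi_0$ there is none. Thus $\phi=\phi_0+\phi_1+\cdots+\phi_m$ is an orthogonal decomposition, and
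\[
\mu=\sum_{i=1}^m\|\phi_i\|^2=1-\|\phi_0\|^2\le1.
\]
We may assume that $\mu>2b$, so that $b<1/2$. Define $U=EQ(I-E)=-EP(I-E)$. Since $UU^\dagger=EPE-(EPE)^2$ and $\|EPE\|=b$, we have
\begin{equation}\label{eq:U}
\|U\|^2\le b(1-b)\qquad\text{and}\qquad EQE\succeq(1-b)E.
\end{equation}
In the rest of the proof, the indices $i$ and $j$ range over $[m]$.

\step{Splitting $D$} For each $i$,
\[
(EQ)^{(i)}\phi=y_i+\sum_{j\ne i}U^{(i)}\phi_j,\qquad\text{where}\quad y_i=(EQE)^{(i)}\phi_i+U^{(i)}\phi_0 .
\]
The set of registers with label $t$ is $\{i\}$ in $y_i$, and it is $\{i,j\}$ in $U^{(i)}\phi_j$. For fixed $i$, these vectors are therefore orthogonal, and
\[
D=\underbrace{\sum_i\|y_i\|^2}_{Y}+\underbrace{\sum_{i\ne j}\|U^{(i)}\phi_j\|^2}_{Z}.
\]

\step{Lower bound for the collision term $Z$} Let $w=\sum_i(U^\dagger)^{(i)}\phi_i$. Operators on different registers commute, so for $i\ne j$,
\[
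\left|\ip{(U^\dagger)^{(i)}\phi_i}{(U^\dagger)^{(j)}\phi_j}\right|
=\left|\ip{U^{(j)}\phi_i}{U^{(i)}\phi_j}\right|
\le\frac{\|U^{(j)}\phi_i\|^2+\|U^{(i)}\phi_j\|^2}2 .
\]
Expanding $\|w\|^2$ and using \eqref{eq:U} for the diagonal terms, we obtain
\begin{equation}\label{eq:w}
\|w\|^2\le b(1-b)\mu+Z.
\end{equation}

\step{Combining the bounds} Let $z=(1-b)\mu$. By \eqref{eq:U} and the definition of $y_i$,
\[
z\le\sum_i\ip{\phi_i}{(EQE)^{(i)}\phi_i}=\sum_i\ip{\phi_i}{y_i}-\ip w{\phi_0}\le\sqrt{Y+\|w\|^2}.
\]
The last step is Cauchy--Schwarz, with $\|\phi_0\|^2+\sum_i\|\phi_i\|^2=1$. Together with \eqref{eq:w}, this gives $z^2\le D+bz$. Finally, $z\ge\mu-b$ because $\mu\le1$. Hence $D\ge z(z-b)\ge(\mu-2b)^2$, which proves \eqref{eq:onelabel}.
\end{proof}

\subsection{Reduction to a Single Source}

\begin{corollary}\label{cor:transfer}
Let $m\le s/2$, let $\mathcal A$ be an algorithm, and let $\mathcal B$ be a set of its outputs.
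\begin{itemize}
\item \textbf{States:} Suppose that $\mathcal A$ acts on $m$ registers, and that on $\rb^{\otimes m}$ its output lies in $\mathcal B$ with probability $p$. When it is run on $m$ distinct sources in uniformly random order, this probability is at most $e^{4h}p\le e^{4\rank(\rb)}p$.
\item \textbf{Channels:} Let $\Phi_1,\ldots,\Phi_s$ be channels whose average $\bar\Phi$ has Kraus rank $r$. Suppose that $\mathcal A$ makes $m$ queries, possibly adaptively and with quantum memory, and that on $\bar\Phi$ its output lies in $\mathcal B$ with probability $p$. When its queries go to $m$ distinct channels in uniformly random order, this probability is at most $e^{4r}p$.
\end{itemize}
\end{corollary}

\begin{proof}
For states, the probability is a positive linear functional of the input, so Theorem~\ref{thm:maclaurin} applies. For channels, a query to $\Phi$ can be reproduced from $J(\Phi)$ by postselected teleportation, which after rescaling is a completely positive map that does not depend on $\Phi$. Hence the probability is a positive linear functional of $J(\Phi_{t_1})\otimes\cdots\otimes J(\Phi_{t_m})$; see \cite{CDP09}. Apply Theorem~\ref{thm:maclaurin} to the states $J(\Phi_t)$.
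\end{proof}

\section{State Tomography with Multiple Sources}\label{sec:state}

\subsection{Algorithm for State Tomography}
Our algorithm, \textsc{State-Learner}, runs a single source algorithm on a random subset of the sources. It pays for the factor in Corollary~\ref{cor:transfer} by requesting a higher confidence. This is affordable because the confidence enters the following bound additively.

\begin{theorem}[{\cite[Theorem 1.3]{PSTW25}}]\label{thm:pstw}
There is a constant $c_0$ and an algorithm that, given $m=\lceil c_0(rd+\log(1/\delta'))/\epsilon^2\rceil$ copies of a $d$-dimensional state $\sigma$ of rank at most $r$, outputs a state $\hat\sigma$ with $\mathrm F(\hat\sigma,\sigma)\ge1-\epsilon^2$ with probability at least $1-\delta'$. It runs in time $\mathrm{poly}(m)$.
\end{theorem}

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}\DontPrintSemicolon
\Input{$d,r,\epsilon,\delta$, one copy of each of $\rho_1,\ldots,\rho_s$}
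\Output{a state $\hat\rho$}
$\delta'\gets\delta e^{-4r}$\;
$m\gets\lceil c_0(rd+\log(1/\delta'))/\epsilon^2\rceil$\;
Choose $m$ distinct sources in uniformly random order.\;
Run the algorithm of Theorem~\ref{thm:pstw} on their registers and return its output.\;
\caption{\textsc{State-Learner}}
\end{algorithm}

\begin{theorem}[Correctness of \textsc{State-Learner}]\label{thm:state}
There is an absolute constant $c_1$ with the following property. If $\rank(\rb)\le r$ and $s\ge c_1(rd+\log(1/\delta))/\epsilon^2$, then with probability at least $1-\delta$,
\[
\mathrm F(\hat\rho,\rb)\ge1-\epsilon^2\qquad\text{and}\qquad\tfrac12\|\hat\rho-\rb\|_1\le\epsilon .
\]
\end{theorem}

\begin{remark}
The bound is optimal in all four parameters. Already for identical sources, trace distance $\epsilon$ requires $\Omega(rd/\epsilon^2)$ copies \cite{SSW25}. Distinguishing two pure states at trace distance $3\epsilon$ requires $\Omega(\log(1/\delta)/\epsilon^2)$ copies.
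\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
We have $\log(1/\delta')\le4rd+\log(1/\delta)$, so $m\le s/2$ when $c_1$ is large enough. On the input $\rb^{\otimes m}$, the event $\mathrm F(\hat\rho,\rb)<1-\epsilon^2$ has probability at most $\delta'$. By Corollary~\ref{cor:transfer}, its probability on the chosen sources is at most $e^{4r}\delta'=\delta$. The fidelity bound implies the trace distance bound.
\end{proof}

\subsection{Poissonization Procedure}\label{sec:poisson}
For other norms, we use a measurement whose outcome can be described exactly. It is a version of the pretty good measurement of \cite{HHJWY17}, and it is closely related to measuring a random purification as in \cite{PSTW25}. We derive the properties that we need.

Fix $1\le k\le d$ and $m\ge0$. Let $\nu$ be the law of $GG^\dagger$ for a $d\times k$ Gaussian matrix $G$. Let $C=\int W^{\otimes m}\,\nu(\mathrm dW)$, and let $\Gamma$ be the projector onto the range of $C$. Taking inverses on this range, define
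\[
M_{m,k}(\mathrm dW)=C^{-1/2}\,W^{\otimes m}\,C^{-1/2}\,\nu(\mathrm dW).
\]
These operators integrate to $\Gamma$. We complete them to a measurement by assigning $I-\Gamma$ to the outcome ``abort''.

\begin{lemma}\label{lem:mgf}
If $\sigma\succeq0$ has rank at most $k$, then $\Gamma\sigma^{\otimes m}=\sigma^{\otimes m}$. In particular, $\Gamma=I$ when $k=d$. Moreover, if $A$ is Hermitian, $\|A\|<1$, and $R=(I-A)^{-1}$, then
\[
\int e^{\Tr(AW)}\,M_{m,k}(\mathrm dW)=(\det R)^k\,R^{\otimes m}\,\Gamma .
\]
\end{lemma}

\begin{proof}
If $Cv=0$, then $(GG^\dagger)^{\otimes m}v=0$ for almost every $G$, and by continuity for every $G$. This proves the first claim.

By the unitary invariance of $\nu$, the matrix $C$ commutes with $X^{\otimes m}$ for every unitary $X$. A complex polynomial in the entries of $X$ that vanishes on the unitary group is zero, so $C$ commutes with $X^{\otimes m}$ for every matrix $X$. Next, multiplying the density $\pi^{-dk}e^{-\Tr GG^\dagger}$ by $e^{\Tr(AGG^\dagger)}$ gives $(\det R)^k$ times the density of $R^{1/2}G$. Therefore
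\[
\int e^{\Tr(AW)}\,W^{\otimes m}\,\nu(\mathrm dW)=(\det R)^k\,(R^{1/2})^{\otimes m}\,C\,(R^{1/2})^{\otimes m}=(\det R)^k\,R^{\otimes m}\,C .
\]
Multiplying by $C^{-1/2}$ on both sides completes the proof.
\end{proof}

As in the identity and closeness testers of \cite{AS20}, a Poisson number of samples simplifies the analysis. Here we Poissonize the number of sources used, so that no source is asked for a second copy.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}\DontPrintSemicolon
\Input{$d,k$, one copy of each of $\rho_1,\ldots,\rho_s$}
\Output{a $d\times d$ matrix $W\succeq0$}
$n\gets s/8$\;
Draw $N\sim\Poi(n)$, and abort if $N>s/2$.\;
Choose $N$ distinct sources in uniformly random order.\;
Measure their registers with $M_{N,k}$ and return the outcome.\;
\caption{\textsc{Poisson-Measure}}
\end{algorithm}

\begin{lemma}\label{lem:poisson}
Suppose that $\rb=VV^\dagger$ for a $d\times k$ matrix $V$. Let $G$ be a $d\times k$ Gaussian matrix, and let $W_*=(\sqrt n\,V+G)(\sqrt n\,V+G)^\dagger$. For every Borel set $\mathcal B$ of matrices, \textsc{Poisson-Measure} satisfies
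\[
\Pr[\text{abort or }W\in\mathcal B]\le e^{-n}+e^{4k}\,\Pr[W_*\in\mathcal B].
\]
\end{lemma}

\begin{proof}
Consider the ideal experiment that draws $N\sim\Poi(n)$, without truncation, and measures $\rb^{\otimes N}$ with $M_{N,k}$. By Lemma~\ref{lem:mgf}, it never aborts, and its outcome $W'$ satisfies
\[
\E\,e^{\Tr(AW')}=(\det R)^k\,\E\left[(\Tr\rb R)^N\right]=(\det R)^k\,e^{n\Tr(\rb(R-I))}.
\]
For a standard complex normal vector $g$ and a fixed vector $v$, completing the square gives $\E\,e^{(v+g)^\dagger A(v+g)}=(\det R)\,e^{v^\dagger(R-I)v}$. Applying this to the $k$ columns of $\sqrt n\,V+G$ shows that $W_*$ and $W'$ have the same moment generating function near zero. Hence they have the same law.

For each value of $N\le s/2$, Corollary~\ref{cor:transfer} bounds the probability of any event in the actual experiment by $e^{4k}$ times its probability in the ideal one. Finally, $\Pr[N>4n]\le\E[2^N]/16^n=(e/16)^n\le e^{-n}$.
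\end{proof}

\subsection{Operator Norm and Low-Rank Approximation}
Run \textsc{Poisson-Measure} with $k=d$, and let $L=(W-dI)/n$. Let $L_\ell=\Lambda L\Lambda$, where $\Lambda$ projects onto the span of the top $\ell$ eigenvectors of $L$.

\begin{theorem}\label{thm:spectral}
There is an absolute constant $c_2$ with the following property. Let $\alpha_1\ge\cdots\ge\alpha_d$ be the eigenvalues of $\rb$, and let $\ell\in[d]$. If $s\ge c_2\,\ell\,(d+\log(1/\delta))/\epsilon^2$, then with probability at least $1-\delta$,
\[
\|L-\rb\|_{(\ell)}\le\epsilon\qquad\text{and}\qquad\|L_\ell-\rb\|_1\le\sum_{i>\ell}\alpha_i+4\epsilon .
\]
\end{theorem}

\begin{remark}
The case $\ell=1$ is tomography in operator norm, and it is optimal by the lower bound for pure states. This result needs the exponent in Theorem~\ref{thm:maclaurin} to be linear in the dimension.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
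Take $V=\sqrt{\rb}$ in Lemma~\ref{lem:poisson}. Then
\[
\frac{W_*-dI}n-\rb=\frac{VG^\dagger+GV^\dagger}{\sqrt n}+\frac{GG^\dagger-dI}n .
\]
Let $\tau=2\sqrt{2d}+\sqrt{4d+\log(2/\delta)}$. By \eqref{eq:gauss}, we have $\|G\|\le\tau$ except with probability $e^{-4d}\delta/2$. Note that $\|V\|_{(\ell)}\le\sqrt\ell\,\|V\|_F=\sqrt\ell$ and $d\le\tau^2$. So when $\|G\|\le\tau$, the Ky Fan norm of the matrix above is at most $2\tau\sqrt{\ell/n}+\ell\tau^2/n$. For large $c_2$, this is at most $\epsilon$, and also $e^{-n}\le\delta/2$. Lemma~\ref{lem:poisson} gives the first claim.

The second claim follows from the first. Since $\Lambda$ commutes with $L$,
\[
\rb-L_\ell=\Lambda(\rb-L)+(I-\Lambda)(\rb-L)\Lambda+(I-\Lambda)\rb(I-\Lambda).
\]
Each of the first two terms has trace norm at most $\|\rb-L\|_{(\ell)}\le\epsilon$. The third has trace norm $1-\Tr(\Lambda\rb)$. As $\Lambda$ maximizes $\Tr(\Lambda L)$ among projectors of rank $\ell$, we have $\Tr(\Lambda\rb)\ge\Tr(\Lambda L)-\epsilon\ge\sum_{i\le\ell}\alpha_i-2\epsilon$.
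\end{proof}

\section{Channel Tomography with Multiple Sources}\label{sec:channel}
We now have one use of each of the channels $\Phi_1,\ldots,\Phi_s$, with input dimension $d_1$ and output dimension $d_2$. Their average $\bar\Phi$ has Kraus rank at most $r$, where $r\le d_1d_2$. Trace preservation forces $rd_2\ge d_1$. Our algorithm, \textsc{Channel-Learner}, gives the same input to every channel, so the channels may be used in any order.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}\DontPrintSemicolon
\Input{$d_1,d_2,r$, one use of each of $\Phi_1,\ldots,\Phi_s$}
\Output{a channel $\hat\Phi$}
Apply each $\Phi_t$ to half of $|\Omega\rangle$ to prepare $J(\Phi_t)$.\;
$W\gets$ \textsc{Poisson-Measure} on these states, with $d=d_1d_2$ and $k=r$\;
$\Psi\gets$ the completely positive map with $J(\Psi)=W/n$, where $n=s/8$\;
Return a channel closest to $\Psi$ in diamond norm.\;
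\caption{\textsc{Channel-Learner}}
\end{algorithm}

\begin{theorem}[Correctness of \textsc{Channel-Learner}]\label{thm:channel}
There is an absolute constant $c_3$ such that if $s\ge c_3(rd_1d_2+d_1\log(1/\delta))/\epsilon^2$, then $\|\hat\Phi-\bar\Phi\|_\diamond\le\epsilon$ with probability at least $1-\delta$.
\end{theorem}

\begin{remark}
If $rd_2\ge2d_1$, then $\Omega(rd_1d_2/\epsilon^2)$ queries are necessary even for a single channel \cite{CZY26}. In particular, learning the average of arbitrary channels on $\C^d$ with constant confidence takes $\Theta(d^4/\epsilon^2)$ sources. We make no claim of optimality when $rd_2<2d_1$, or for the dependence on $\delta$.
\end{remark}

\step{Overview of the proof} As in the single channel algorithms of \cite{MB25,CGOYZ26}, we bound the diamond norm by the operator norm error in a Stinespring isometry. Lemma~\ref{lem:poisson} lets us treat this error as a Gaussian matrix, at the price of a factor $e^{4r}$. The matrix has at least $r$ rows, so its tail bound absorbs that factor.

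\begin{proof}[Proof of Theorem~\ref{thm:channel}]
For a $d_2d_1\times r$ matrix $X$, reshape each column into a $d_2\times d_1$ matrix, and stack the results into an $rd_2\times d_1$ matrix $X^\sharp$. The map with Choi matrix $XX^\dagger$ is
\[
\sigma\mapsto d_1\Tr_{\C^r}\left[X^\sharp\,\sigma\,(X^\sharp)^\dagger\right].
\]
The average of the states $J(\Phi_t)$ is $J(\bar\Phi)$. Write it as $VV^\dagger$, where $V$ has $r$ columns. Then $K=\sqrt{d_1}\,V^\sharp$ is an isometry, because $\bar\Phi$ preserves the trace. The map $\Psi_*$ with Choi matrix $W_*/n$ is
\[
\Psi_*(\sigma)=\Tr_{\C^r}\left[(K+\Xi)\,\sigma\,(K+\Xi)^\dagger\right],\qquad\text{where}\quad\Xi=\sqrt{d_1/n}\;G^\sharp .
\]
A map $\sigma\mapsto X\sigma Y^\dagger$ has diamond norm at most $\|X\|\|Y\|$, and the partial trace has diamond norm one. Expanding the product therefore gives
\[
\|\Psi_*-\bar\Phi\|_\diamond\le2\|\Xi\|+\|\Xi\|^2 .
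\]
The matrix $G^\sharp$ is an $rd_2\times d_1$ Gaussian matrix, and $d_1\le rd_2$. By \eqref{eq:gauss}, except with probability $e^{-4r}\delta/2$,
\[
\|\Xi\|\le\sqrt{d_1/n}\left(2\sqrt{2rd_2}+\sqrt{4r+\log(2/\delta)}\right).
\]
For large $c_3$, the right side is at most $\epsilon/6$, and $e^{-n}\le\delta/2$. Lemma~\ref{lem:poisson} now shows that $\|\Psi-\bar\Phi\|_\diamond\le\epsilon/2$ with probability at least $1-\delta$. Since $\bar\Phi$ is a channel, the last step of the algorithm at most doubles the error.
\end{proof}

\section{State Tomography with Entangled Sources}\label{sec:entangled}
In this section, the input is an arbitrary state $\varrho$ on $(\C^d)^{\otimes s}$. We write $\rho_i$ and $\rho_{ij}$ for its marginals on one and two registers, and the target is still $\rb=\frac1s\sum_i\rho_i$. The quantum analogue of the collision probability of two registers is $\Tr(\SWAP\,\rho_{ij})$. We measure correlation by the excess of collisions per register,
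\[
\kappa=\Big(\frac1s\sum_{i\ne j}\Tr\left[\SWAP\,(\rho_{ij}-\rho_i\otimes\rho_j)\right]\Big)_+ .
\]
Each summand is at most one, and it vanishes if $\rho_{ij}$ is a product state. Hence $\kappa\le\Delta$ if every register is correlated with at most $\Delta$ others.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}\DontPrintSemicolon
\Input{$d$, one copy of $\varrho$}
\Output{a state $\hat\rho$}
Measure all $s$ registers with $M_{s,d}$ to obtain $W$.\;
$L\gets(W-dI)/s$\;
Return a state closest to $L$ in trace norm.\;
\caption{\textsc{Entangled-Learner}}
\end{algorithm}

\begin{theorem}[Correctness of \textsc{Entangled-Learner}]\label{thm:entangled}
There is an absolute constant $c_4$ for which the following hold.
\begin{itemize}
\item \textbf{Few excess collisions:} If $s\ge c_4(d^2+\kappa d)/\epsilon^2$, then $\frac12\|\hat\rho-\rb\|_1\le\epsilon$ with probability at least $2/3$.
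\item \textbf{Few arbitrary registers:} Suppose that tracing out some unknown set of at most $\gamma s$ registers leaves a product state. If $s\ge c_4(d^2+\log(1/\delta))/\epsilon^2$, then $\frac12\|\hat\rho-\rb\|_1\le\epsilon+4\gamma$ with probability at least $1-\delta$.
\end{itemize}
\end{theorem}

\begin{remark}
The dependence on $\kappa$ and $\gamma$ is tight up to constants. Let each block of $\Delta+1$ registers hold copies of one classical sample from a distribution on $[d]$. Learning that distribution takes $\Omega(d/\epsilon^2)$ blocks, and so $\Omega(\Delta d/\epsilon^2)$ registers. Next, fix all but $\gamma s$ registers. Let the others hold either $0\cdots0$, or the mixture of $0\cdots0$ and $1\cdots1$ with weights $3/4$ and $1/4$. The two inputs are at trace distance $1/4$, while their averages are at trace distance $\gamma/4$. Hence no algorithm has error below $\gamma/8$ with probability $2/3$ on both.
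\end{remark}

\step{Overview of the proof} Lemma~\ref{lem:mgf} is an operator identity, so it describes the outcome on every input. Its expansion to second order involves the correlations only through $\kappa$. This parallels the second moment formulas for i.i.d.\ inputs in \cite{PSW25,PSTW25}, and for $\kappa=0$ it gives a second proof that $O(d^2/\epsilon^2)$ sources suffice at constant confidence. For arbitrary registers, we use the identity in a Chernoff bound instead.

\begin{proof}[Proof of Theorem~\ref{thm:entangled}]
By the choice of $\hat\rho$, we have $\frac12\|\hat\rho-\rb\|_1\le\|L-\rb\|_1$. Let $H$ be Hermitian with $\|H\|\le1$, let $|u|\le1/2$, and let $R=(I-uH)^{-1}$. Lemma~\ref{lem:mgf} gives
\begin{equation}\label{eq:mgf}
\E\,e^{u\Tr(HW)}=(\det R)^d\,\Tr(\varrho R^{\otimes s}).
\end{equation}

\step{Few excess collisions} Up to terms of order $u^3$,
\begin{align*}
\log\det R&=u\Tr H+\frac{u^2}2\Tr H^2,\\
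R^{\otimes s}&=I+u\sum_iH^{(i)}+u^2\Big(\sum_i(H^2)^{(i)}+\frac12\sum_{i\ne j}H^{(i)}H^{(j)}\Big).
\end{align*}
Take logarithms in \eqref{eq:mgf} and compare coefficients. The linear terms show that $\E[L]=\rb$. The quadratic terms show that
\begin{align*}
\Var[\Tr(HW)]={}&d\Tr H^2+2s\Tr(\rb H^2)-\sum_i(\Tr\rho_iH)^2\\
&+\sum_{i\ne j}\Tr\left[(H\otimes H)(\rho_{ij}-\rho_i\otimes\rho_j)\right].
\end{align*}
Sum this over an orthonormal basis $H_1,\ldots,H_{d^2}$ of the Hermitian matrices. Since $\sum_aH_a^2=dI$ and $\sum_aH_a\otimes H_a=\SWAP$, we get
\[
\E\|L-\rb\|_1^2\le d\,\E\|L-\rb\|_F^2\le\frac{d^4}{s^2}+\frac{2d^2+\kappa d}{s}\le\frac{\epsilon^2}3
\]
for large $c_4$. Markov's inequality completes this case.

\step{Few arbitrary registers} Let $u=\epsilon/12$. We have $0\preceq R\preceq(1+2u^2)I+uH$. Since $\Tr(\rho_iH)\ge-1$, every register $i$ satisfies
\[
\Tr(\rho_iR)\le e^{u\Tr(\rho_iH)+2u^2}\qquad\text{and}\qquad\|R\|\le e^{u\Tr(\rho_iH)+2u+2u^2}.
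\]
In $\Tr(\varrho R^{\otimes s})$, replace $R$ by $\|R\|I$ on the arbitrary registers. The trace can only increase, and it then factors over the other registers. Hence
\[
\Tr(\varrho R^{\otimes s})\le e^{us\Tr(\rb H)+2u\gamma s+2u^2s}.
\]
Also, $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, so $(\det R)^d\le e^{ud\Tr H+u^2d^2}$. As $d^2\le s$, Equation~\eqref{eq:mgf} yields $\E\,e^{us\Tr(H(L-\rb))}\le e^{2u\gamma s+3u^2s}$. By Markov's inequality,
\[
\Pr\left[\Tr(H(L-\rb))>2\gamma+\epsilon/2\right]\le e^{-s\epsilon^2/48}.
\]
The Hermitian matrices with $\|H\|\le1$ have a $1/2$-net in operator norm of size at most $5^{d^2}$. The norm $\|L-\rb\|_1$ is at most twice the maximum of $\Tr(H(L-\rb))$ over this net. Therefore $\|L-\rb\|_1\le4\gamma+\epsilon$, except with probability $5^{d^2}e^{-s\epsilon^2/48}$. This is at most $\delta$ for large $c_4$.
\end{proof}

\section{Failure of a Lossless Reduction}\label{sec:failure}
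We prove Theorem~\ref{thm:failure} with classical sources. The example is sampling from an urn without replacement, which also underlies the lower bounds for de Finetti's theorem in \cite{DF80,AS20}.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let each standard basis state of $\C^r$ be the state of exactly $s/r$ sources, so that $\rb=I/r$. Let $x\in[r]^m$ contain each symbol $m/r$ times. Then
\[
\frac{\langle x|S_m|x\rangle}{\langle x|\rb^{\otimes m}|x\rangle}
=\frac{r^m\left((s/r)_{m/r}\right)^r}{(s)_m}
=\prod_{j=0}^{m/r-1}\ \prod_{i=0}^{r-1}\frac{s-jr}{s-jr-i}.
\]
The factor indexed by $j$ and $i$ is at least $e^{i/s}$, so the product is at least $e^{(r-1)m/(2s)}$. This proves the first claim.

Now let $r=s$, and measure every register in the standard basis. The state $S_m$ never produces a collision. By the scalar Maclaurin inequality, a tensor power $\sigma^{\otimes m}$ avoids a collision with probability at most $(s)_m/s^m\le e^{-m(m-1)/(2s)}$. The same bound holds for a mixture of tensor powers, which proves the second claim.
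\end{proof}

\end{document}
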